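# Exact sequence of glassy phases in layered Ising magnets with random interlayer exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium states of an Ising magnet with infinite-range intralayer ferromagnetism and symmetrically distributed interlayer exchange are found in a temperature interval below the transition point. The interval is the same for all distributions of exchange. The thermodynamic potential is not truncated, and periodicity is proved rather than assumed. As disorder grows, the distance between magnetized layers passes through the values 2, 3, 4, … by direct first-order transitions, with no mixed phases between them. The transition from distance 1 to distance 2 splits into two continuous ones. They bound a phase of width $0.087(1-T/T_c)^2$ in the disorder parameter.

---

Impurities between the layers of a magnet make the interlayer exchange random and can produce glassy behavior. Timonin [1] studied a model of this situation in which each layer is a mean-field ferromagnet. He found that strong disorder leaves most layers unmagnetized. He concluded that the distance between the magnetized ones grows through an infinite series of first-order transitions.

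That conclusion rests on two assumptions. The potential is cut off at fourth order in the magnetizations, and its global minimum is supposed to consist of equidistant layers. The second assumption was supported by an analysis of short periods and by numerical tests. Ref. [1] also left open whether higher-order terms split the transitions by inserting long-period phases, and what happens at the first transition, where the quartic potential is degenerate.

These questions do not have obvious answers. Convex repulsion in a one-dimensional lattice gas gives a devil's staircase [2], and so does competing exchange between mean-field layers [3]. A truncated expansion is also least reliable at strong disorder, where the differences between neighboring phases become much smaller than the omitted terms. The two-layer version of the model, which has a phase with unequal magnetizations, was treated in Ref. [4]. Periodicity of minimizers has been proved for other one-dimensional functionals by reflection positivity [5]. We know of no proof for the present model, even with the quartic potential.

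Here we remove both assumptions and answer both questions. Two ideas are borrowed. One is to add a telescoping term to a chain energy, as in the effective-potential method of Chou and Griffiths [6]. The other is to separate a positive definite kernel from a nonnegative one, as in linear programming bounds [7].

## I. Model and formalism

There are $N$ layers of $M$ Ising spins each, with free ends and no external field:

$$
\mathcal H=-\frac{J}{2M}\sum_n\Big(\sum_jS_{j,n}\Big)^2-\sum_{j,n}\tilde J_{j,n}S_{j,n}S_{j,n+1}.
$$

The $\tilde J_{j,n}$ are independent and have a common symmetric distribution with $\langle|\tilde J|\rangle<\infty$. Angle brackets denote the disorder average. Put

$$
\epsilon=1-T/J,\qquad \theta_n=\tanh(\tilde J_n/T),\qquad u=\langle\theta^2\rangle=e^{-\kappa}.
$$

As $M\to\infty$, the Hubbard–Stratonovich transformation and Laplace's method [1] give the layer magnetizations $(1-\epsilon)f_n$, where $f$ is a global minimum of

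$$
\Phi(f)=\frac{1-\epsilon}{2}\sum_nf_n^2-\Big\langle\ln\frac{Z(f)}{Z(0)}\Big\rangle,\qquad
Z(f)=\mathrm{Tr}\exp\sum_n\Big(\frac{\tilde J_n}{T}S_nS_{n+1}+f_nS_n\Big).
$$

Let $\mu_n=\tanh f_n$, and let $m_n$ be the mean of $S_n$ induced by the part of the chain to its left. Summing over the spins in turn gives

$$
m_1=0,\qquad m_{n+1}=\theta_n\frac{m_n+\mu_n}{1+m_n\mu_n},\tag{1}
$$

$$
\Phi=\sum_n\varphi_n,\qquad \varphi_n=\frac{1-\epsilon}{2}f_n^2-\ln\cosh f_n-\frac12\big\langle\ln(1-\mu_n^2m_n^2)\big\rangle .\tag{2}
$$

We used the symmetry of the distribution of $m_n$. The potential is even in each $f_n$, so the signs of the magnetizations are arbitrary. For $\epsilon\le0$ the only minimum is $f=0$. For $\epsilon>0$ we write

$$
w_n=f_n^2=\epsilon q_n,\qquad E=4\Phi/\epsilon^2,
$$

and call $q$ the profile.

Throughout, the positive constants $c$, $C$ and those implied by $O(\cdot)$ are independent of $N$, $T$ and the distribution. The symbol $\mathcal B$ stands for any quantity that remains bounded as $N\to\infty$; it may depend on $T$ and the distribution.

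We say that a set of periodic profiles *exhausts the equilibrium* if two conditions hold.

- Each has potential per layer equal to $\lim N^{-1}\min E$.
- For any block length and any tolerance, all but $\mathcal B$ blocks of every global minimum agree within that tolerance with a translate of one of them.

Denote by $[L]$ the profile in which every $L$th layer has the same positive $q$ and the other layers have $q=0$. Denote by I a profile of period two with unequal positive values.

**Theorem.** There is an absolute constant $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$ and every distribution as above.

(i) The equilibrium is exhausted by a single profile $[L]$ or I, or by two profiles $[L]$ and $[L+1]$ with $L\ge2$.

(ii) Suppose $\tilde J\neq0$ almost surely. Multiply all $\tilde J$ by a growing factor at fixed $T$, so that $u$ increases from 0 to 1. Then the phases occur, each exactly once, in the order

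$$
[1]\to\mathrm I\to[2]\to[3]\to[4]\to\cdots .
$$

(iii) For $L\ge2$ the transition $[L]\to[L+1]$ is of first order. It occurs at $\kappa=\kappa_L(1+O(\epsilon))$, where $\kappa_L$ is the unique positive root of

$$
(L+1)\coth\frac{(L+1)\kappa}{2}-L\coth\frac{L\kappa}{2}=\frac23 .\tag{3}
$$

(iv) Both boundaries of phase I are continuous transitions. They lie at $u=\frac15+\frac{216}{625}\epsilon+O(\epsilon^2)$, and their separation is

$$
\Delta u=\frac{47568}{546875}\,\epsilon^2+O(\epsilon^3)\approx0.087\,\epsilon^2 .\tag{4}
$$

Sections II–V contain the proof.

## II. Exact potential near the transition point

We need estimates that remain valid as $u\to1$. We repeatedly use the following formula, valid for a smooth even function $G(f)$ and $w=f^2$:

$$
\partial_wG(f)=\frac12\int_0^1G''(sf)\,ds .\tag{5}
$$

### Amplitudes and distances in a minimum

Let $h$ and $h'$ be the independent fields that the left and right parts of the chain exert on a magnetized layer, so that $\tanh h=m_n$. Put $W=\tanh(h+h')$. The stationarity condition is $(1-\epsilon)f=\langle\tanh(f+h+h')\rangle$. Averaging over the sign of $W$ turns it into

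$$
(1-\epsilon)\frac{f}{\tanh f}=1-(1-\mu^2)\Big\langle\frac{W^2}{1-\mu^2W^2}\Big\rangle .
$$

Hence $q\le3+C\epsilon$ and $\langle W^2\rangle\le2\epsilon$. The signs of $h$ and $h'$ agree with probability at least one half, so $\langle\tanh^2h\rangle\le4\epsilon$, and likewise for $h'$.

Now take two consecutive magnetized layers at distance $l$, with fields $f,f'$ and outer fields $h,h'$. Let $\Theta$ be the product of the $\theta_n$ between them, so that $\langle\Theta^2\rangle=u^l$. Up to a constant, the dependence of $\Phi$ on $f,f'$ is

$$
\frac{1-\epsilon}{2}(f^2+f'^2)-\langle\Psi(f+h,f'+h')\rangle,\qquad
\Psi(x,x')=\ln(\cosh x\cosh x'+\Theta\sinh x\sinh x').
$$

The derivatives of $\Psi$ are cumulants of two spins, so they are bounded uniformly in $\Theta$. At the origin $\Psi_{xxxx}=-2$ and $\Psi_{xxx'x'}=-2\Theta^2$. The fourth derivatives are even under $(x,x')\to(-x,-x')$, so they differ from their values at the origin by at most $C\min(1,x^2+x'^2)$.

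By Eq. (5), the Hessian of $\Phi$ in $(w,w')$ therefore has diagonal elements $\frac16+O(\epsilon)$ and off-diagonal element $\frac12u^l+O(\epsilon)$. It must be nonnegative. Thus every minimum satisfies

$$
q_n\le3+C\epsilon,\qquad u^l\le\tfrac13+C\epsilon<0.34 .\tag{6}
$$

### The remainder of the Landau expansion

Mark a set of layers that includes all magnetized ones. From now on $i$ numbers the marks, $l_i$ is the distance from mark $i$ to the next, and $t_i=u^{l_i}$. Assume $t_i\le0.34$ and $q_i\le C$.

On even functions on $[-1,1]$ define

$$
\mathcal T_wg(m)=\frac12\sum_\pm g\Big(\frac{m\pm\mu}{1\pm m\mu}\Big),\qquad \mathcal Ug(m)=\langle g(\theta m)\rangle .
$$

By Eq. (1),

$$
\langle g(m_i)\rangle=(\mathcal T_{w_1}\mathcal U^{l_1}\cdots\mathcal T_{w_{i-1}}\mathcal U^{l_{i-1}}g)(0).
$$

We use the seminorms $\|g\|_k=\max_{2\le j\le k}\sup|g^{(j)}|$ for $k$ up to a fixed order. They control $g-g(0)$ because $g'(0)=0$. The operators have three properties.

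1. Both preserve constants and do not increase $\sup|g|$.
2. Since $\langle|\Theta|^j\rangle\le t$ for $j\ge2$, we have $\|\mathcal U^lg\|_k\le t\|g\|_k$. The chain rule gives $\|\mathcal T_wg\|_k\le(1+C\sqrt w)\|g\|_k$. So $\mathcal T_w\mathcal U^l$ contracts these seminorms by a factor $1/2$.
3. The operators $\partial_w^p\mathcal T_w$ and $\kappa^{-1}(\mathcal U-1)$ annihilate constants and are bounded, with a loss of $2p$ derivatives and one derivative respectively. This follows from Eq. (5) and from $\langle1-|\theta|\rangle\le1-u\le\kappa$.

Write $\nabla_j$ for $\kappa^{-1}$ times the forward difference in $l_j$. Apply to $\varphi_i$ a fixed number of the operations $\partial_{w_j}$ and $\nabla_j$, and let $d$ be the largest $|i-j|$ involved. The leftmost differentiated factor acts on a function whose seminorm is at most $C2^{-d}$. The factors to its left do not increase the supremum. The result is therefore at most $C2^{-d}$.

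Taylor's formula in $w$ with third-order remainder now gives

$$
E=\sum_i(E_i^0+\epsilon R_i),\qquad E_i^0=\tfrac13q_i^2+2a_iq_i-2q_i,\tag{7}
$$

$$
b_i=a_i+q_i,\qquad a_{i+1}=t_ib_i,\qquad a_1=0,
$$

$$
|\partial_q\cdots\partial_q\nabla\cdots\nabla R_i|\le C(3/4)^d .\tag{8}
$$

The sum $E^0=\sum E_i^0$ is the quartic potential of Ref. [1]. The terms $E_i^0$ also obey Eq. (8). The same bounds justify expansions to any fixed higher order.

For part (ii) we need one more derivative. When all couplings are scaled, every $\theta^2$ moves in the same direction, so $\langle|\delta(\theta^2)|\rangle=|\delta u|$. By Eq. (5), $\partial_u\mathcal U$ is then bounded with a loss of two derivatives, and it annihilates constants. The operators $\mathcal U$ for different distributions commute, and $\kappa lu^l\le1$. Hence Eq. (8) remains true with an additional factor $\kappa\partial_\kappa$ when $u\ge0.1$.

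## III. Periodic states

We divide a profile into cells in one of two ways. Each cell has a total amplitude $s$ and a label $\xi$.

**Cells of type A**, used for $u>0.34$. A cell is a magnetized layer together with the gap after it. Here $s=q$ and $\xi=\kappa l$.

**Cells of type B**, used for $u\le0.34$. All layers are marked. A cell is a pair of layers with $q=s(1\pm x)/2$, and $\xi=x\in[-1,1]$. If $s=0$, any $x$ may be chosen.

By Eq. (7), repeating one cell gives the potential $s^2/e^0(\xi)-2s+O(\epsilon)$ per cell, where

$$
\text{A:}\quad e^0=Q(t)\equiv\frac{3(1-t)}{1+5t},\qquad\qquad
\text{B:}\quad e^0=\frac{2}{D(0)+x^2D(\pi)} .
$$

Here

$$
D(k)=\frac{1-u^2}{1-2u\cos k+u^2}-\frac23
$$

is the Fourier transform of the kernel of $E^0$.

The quartic potential per cell has its minimum $-e^0$ at $s=e^0$. The exact one is strictly convex in $s$ on the bounded range of interest. Call its minimum $-e(\xi)$ and its minimizer $\bar s(\xi)$. Differentiating the stationarity equation and using Eq. (8) shows that $\bar s-e^0$ and $e-e^0$ are $O(\epsilon)$, together with their derivatives. For type A, derivatives in $\xi$ mean difference quotients.

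An $O(\epsilon)$ error per cell is too large for our purpose, because neighboring values of $l$ differ in potential by only $O(\kappa^2)$. We now show that the error can be measured instead by the departure from periodicity.

For an arbitrary profile write $s_i=(1+r_i)\bar s(\xi_i)$. Let $\tilde q$ be the profile with the same labels and with amplitudes $(1+r_i)e^0(\xi_i)$. Define

$$
\mathcal D=\sum_i\big[r_i^2+(\xi_{i+1}-\xi_i)^2\big].
$$

We claim that, for bounded $r_i$ and $\xi_i$,

$$
E(q)+\sum_ie(\xi_i)=E^0(\tilde q)+\sum_ie^0(\xi_i)+O(\epsilon\mathcal D)+\mathcal B .\tag{9}
$$

To prove this, continue the sequences beyond the ends of the chain, which costs $\mathcal B$. Let $\Lambda_i$ be the contribution of cell $i$ to

$$
E(q)+\sum e-E^0(\tilde q)-\sum e^0 .
$$

Its first and second derivatives in the variables $r_j,\xi_j$ are at most $C\epsilon(3/4)^d$.

If $r\equiv0$ and $\xi$ is constant, then $\Lambda_i=0$. Also $\sum_j\partial\Lambda_i/\partial r_j=0$ there, since both potentials are stationary under a uniform change of amplitude. Expanding $\Lambda_i$ about $r\equiv0$, $\xi\equiv\xi_i$ gives

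$$
\Lambda_i=\sum_j\big[A_j(\xi_i)r_{i+j}+B_j(\xi_i)(\xi_{i+j}-\xi_i)\big]+\text{error},\qquad \sum_jA_j(\xi)=0,
$$

$$
|\text{error}|\le C\epsilon\sum_j(1+|j|)(3/4)^{|j|}\big[r_{i+j}^2+(\xi_{i+j}-\xi_i)^2\big].
$$

The Lipschitz constants of $A_j$ and $B_j$ are at most $C\epsilon(1+|j|)(3/4)^{|j|}$. Two replacements therefore produce errors of the same form.

- Replace $A_j(\xi_i)$ by $A_j(\xi_{i+j})$. The sum of these terms over $i$ and $j$ is then $\mathcal B$, because $\sum_jA_j=0$.
- Replace $B_j(\xi_i)(\xi_{i+j}-\xi_i)$ by the increment, from $\xi_i$ to $\xi_{i+j}$, of a primitive of $B_j$ (a sum for type A). These terms telescope to $\mathcal B$.

Finally, the Cauchy inequality gives $\sum_i(\xi_{i+j}-\xi_i)^2\le j^2\mathcal D+\mathcal B$ for each $j$, with boundary terms polynomial in $j$. The errors thus add up to $O(\epsilon\mathcal D)+\mathcal B$, which proves Eq. (9).

## IV. Global stability of periodic states

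### Strong disorder, $u>0.34$

Take a global minimum and mark its magnetized layers. By Eq. (6), all $l_i\ge2$. Let $a_i'$ be the analogue of $a_i$ built from the layers to the right, and put $\sigma_i=a_i+a_i'$. Stationarity gives

$$
q_i=3(1-\sigma_i)+O(\epsilon).\tag{10}
$$

Very long gaps cannot occur. We have $b_i<4.7$, and the same bound holds from the right. If some $t_i<10^{-4}$, the middle layer of that gap has $\sigma<0.17$. Giving it $q=3$ changes $E$ by $-3+6\sigma+O(\epsilon)<0$, a contradiction. The same move bounds the empty stretches at the ends of the chain. Hence

$$
10^{-4}\le t_i\le0.34,\qquad \sum_il_i=N-\mathcal B .
$$

Write $e_l=e(\kappa l)$, and let $\bar e$ be the maximum of $e_l/l$ over this range of $t$. A periodic trial profile gives

$$
\min E\le-\bar eN+\mathcal B .\tag{11}
$$

The function

$$
\psi(y)=\frac{y}{Q(e^{-y})}=y\coth\frac y2-\frac{2y}3,\qquad \psi''(y)=\frac{(y/2)\coth(y/2)-1}{\sinh^2(y/2)}>0,
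$$

is smaller than $1.293$ at $y=2$ and $y=2.7$, and hence between them. For $\kappa\le0.9$ this interval contains a multiple of $\kappa$. Therefore

$$
\bar e>0.77\kappa\qquad(\kappa\le0.9).\tag{12}
$$

**A sum of squares.** Direct expansion, using $q_i=b_i-a_i$ and $a_{i+1}=t_ib_i$, verifies the identity

$$
E_i^0+(6a_{i+1}-5a_{i+1}^2)-(6a_i-5a_i^2)=\tfrac2{15}X_i^2+\Gamma(b_i,t_i),\tag{13}
$$

where $X_i=5a_i+b_i-3$, $Y_i=(1+5t_i)b_i-3$, and

$$
\Gamma(b,t)=\tfrac15\big[(1-25t^2)b^2-6(1-5t)b-6\big]=\frac{1-5t}{5(1+5t)}\,Y^2-Q(t).
$$

The added terms telescope. If all $t_i\le1/5$, this already gives $E^0\ge-\sum Q(t_i)-\mathcal B$, which is attained by equidistant layers. For $t>1/5$ the coefficient of $Y^2$ is negative, and such gaps need a separate argument.

**Weak layers are rare.** Gaps with $t>1/5$ can occur only if $u>5^{-1/2}$. In that case we show that a global minimum has only $\mathcal B$ magnetized layers with $q\le2/3$. Call such layers weak.

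Joining two chains by a bond adds $-\langle\ln(1+\theta mm')\rangle$ to $\Phi$, where $m,m'$ are the means of the end spins. By symmetry of $\theta$, this lies between 0 and $\langle\ln\cosh(\tilde J/T)\rangle$. So $\min E$ is additive in $N$ up to a bounded term, and Fekete's lemma gives

$$
\min E=-e_\infty N+\mathcal B,\qquad e_\infty\ge\bar e .\tag{14}
$$

Since $\kappa<\frac12\ln5$, there is an integer $j$ with $\rho=u^{-j}\in[5^{1/4},5^{1/2}]$. Demagnetize a weak layer and delete $j$ layers from the merged gap. The new gap has $t\le0.34^2\sqrt5<0.34$, so Eqs. (7) and (8) still apply.

By Eq. (10), demagnetizing costs $3(1-\sigma)^2+O(\epsilon)$. Shortening costs $2aa'(\rho-1)+O(\epsilon)$, and $4aa'\le\sigma^2$. By Eq. (12), the change of $E+e_\infty N$ is at most

$$
3(1-\sigma)^2+\tfrac12\sigma^2(\rho-1)-0.77\ln\rho+C\epsilon .
$$

Here $7/9\le\sigma\le1$ up to $O(\epsilon)$. The expression is convex in each of $\sigma$ and $\rho$, so it suffices to check the four corners. Without the term $C\epsilon$, its values there are approximately

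| | $\rho=5^{1/4}$ | $\rho=5^{1/2}$ |
|---|---|---|
| $\sigma=7/9$ | $-0.012$ | $-0.098$ |
| $\sigma=1$ | $-0.062$ | $-0.0016$ |

Choose a fixed fraction of the weak layers, separated from each other by a large fixed number of marks. The moves at these layers affect each other exponentially little, so each lowers $E+e_\infty N$ by at least $10^{-3}$. Equation (14) holds for the shortened chain too. The number of weak layers is therefore $\mathcal B$.

**Short gaps are costly.** Call a gap short if $t>0.195$. Since $l\ge2$, this requires $\kappa<0.9$, so Eq. (12) applies. From now on evaluate $a,b,X,Y$ on $\tilde q$. We show that all but $\mathcal B$ short gaps satisfy

$$
\Gamma(b_i,t_i)+\tfrac2{15}X_{i+1}^2+\bar e\,l_i\ge0.004-C\epsilon .\tag{15}
$$

For $0.195<t\le0.2$ this follows from $\Gamma\ge-Q(0.195)>-1.223$ and $\bar el>0.77\ln5>1.239$.

Let $0.2<t\le0.34$, and suppose neither end of the gap is weak. Up to $O(\epsilon)$ we then have

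$$
b_i\ge\tfrac23,\qquad X_{i+1}=6t_ib_i+\tilde q_{i+1}-3\ge6t_ib_i-\tfrac73 .
$$

For $b\ge7/(18t)$, minimizing $\Gamma+\frac2{15}(6tb-\frac73)^2$ over all real $b$ gives the lower bound

$$
g_1(t)=-\frac15\Big[\frac{(3-17t/3)^2}{1-t^2}+\frac{64}{27}\Big].
$$

On $2/3\le b\le7/(18t)$ the function $\Gamma$ is concave in $b$. It is therefore at least the smaller of $g_1(t)$ and

$$
g_2(t)=\Gamma(2/3,t)=4t-\frac{100t^2+86}{45}.
$$

Both $g_1$ and $g_2$ are concave in $t$ and equal $-1.2$ at $t=0.2$. Moreover $g_2(0.34)=-0.808$ and $g_1(0.34)>-0.74$. Hence both are at least $2.8t-1.76$ on the whole interval. On the other hand, the tangent to the logarithm at $t=0.275$ gives

$$
\bar el\ge0.77\ln(1/t)\ge1.764-2.8t .
$$

Adding the two bounds proves Eq. (15).

**The lower bound.** Equations (9) and (13) give

$$
E+\bar eN=\sum_i\Big[\Gamma(b_i,t_i)+Q(t_i)+\tfrac2{15}X_{i+1}^2+\bar el_i-e_{l_i}\Big]+O(\epsilon\mathcal D)+\mathcal B .
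$$

For a gap that is not short, the bracket is at least $c(Y_i^2+X_{i+1}^2)+(\bar el_i-e_{l_i})$. For all but $\mathcal B$ short gaps it is at least $0.003$.

The squares control $\mathcal D$. Indeed,

$$
b_i=\frac{3+Y_i}{1+5t_i},\qquad b_{i+1}-b_i=X_{i+1}-Y_i,\qquad \tilde q_{i+1}=b_{i+1}-t_ib_i .
$$

These relations bound $|t_{i+1}-t_i|$ and $|r_{i+1}|$ by $C(|Y_i|+|Y_{i+1}|+|X_{i+1}|)$. Since $t_i\ge10^{-4}$, the same bound holds for $|\xi_{i+1}-\xi_i|$. Terms of $\mathcal D$ that involve a short gap are at most $C$ each, and are paid for by the $0.003$.

For small $\epsilon$ the error $O(\epsilon\mathcal D)$ is thus absorbed. Comparison with Eq. (11) yields

$$
\min E=-\bar eN+\mathcal B,\qquad \mathcal D+\sum_i(\bar el_i-e_{l_i})\le\mathcal B .\tag{16}
$$

So all but a bounded number of spacings maximize $e_l/l$, the spacing changes only a bounded number of times, and $\sum r_i^2$ is bounded. The profiles $[L]$ with maximal $e_L/L$ exhaust the equilibrium.

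### Weak disorder, $u\le0.34$

Use cells of type B, and put

$$
\delta=D(\pi)=\frac{1-5u}{3(1+u)},\qquad \nu=\frac{2u(1-u)}{(1+u)^3}.
$$

Convexity of $D$ as a function of $\cos k$ gives $D(k)\ge\delta+\nu(1+\cos k)$.

For $1/5\le u\le0.34$ we have $\nu>0.185$ and $-0.175<\delta\le0$. Hence $D(k)+\delta\cos k\ge0.01(1+\cos k)$. For $u\le1/5$ we have $D(k)\ge\delta/2+c(1+\cos k)$.

Let $e^0_*=\max_xe^0(x)$. Completing the square about the constant profile $e^0_*/2$ gives

$$
E^0(\tilde q)+\tfrac N2e_*^0\ge c\sum_n(\tilde q_n+\tilde q_{n+1}-e_*^0)^2-\mathcal B+
\begin{cases}|\delta|\sum_n\tilde q_n\tilde q_{n+1},&\delta\le0,\\[2pt] \frac\delta2\sum_n(\tilde q_n-e_*^0/2)^2,&\delta\ge0.\end{cases}
$$

The difference $e_*^0-e^0(x)$ is at most $C|\delta|(1-x^2)$ in the first case and $C\delta x^2$ in the second. In a cell whose amplitude is at least $e_*^0/2$, it is therefore controlled by the last sum. In any other cell, the first sum contains a term larger than $c$.

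The first sum also controls the deviation of each cell amplitude from $e_*^0$, and every difference $\tilde q_{n+2}-\tilde q_n$. Together these quantities control $r_i$ and $x_{i+1}-x_i$. Thus, uniformly in $u\le0.34$,

$$
E^0(\tilde q)+\tfrac N2e_*^0\ge c\mathcal D+c\sum_i\big[e_*^0-e^0(x_i)\big]-\mathcal B .\tag{17}
$$

Let $e_*=\max_xe(x)$, and fix a small absolute constant $\eta$. There are two cases.

- If $|u-1/5|\le\eta$, take $E^0$ and $e^0$ at $u=1/5$ and move the difference into the remainder. Then $e^0$ is constant, and Eq. (9) holds with error $O((\epsilon+\eta)\mathcal D)$.
- If $|u-1/5|>\eta$, then $|de^0/d(x^2)|\ge c\eta$, while $d(e-e^0)/d(x^2)=O(\epsilon)$ by Eq. (5). Hence $e_*-e(x)=(1+O(\epsilon/\eta))\,[e_*^0-e^0(x)]$.

Choose $\eta$ small first and then $\epsilon_0$. In both cases Eqs. (9) and (17) give

$$
E+\tfrac N2e_*\ge c\mathcal D+c\sum_i\big[e_*-e(x_i)\big]-\mathcal B .\tag{18}
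$$

A periodic trial profile shows that the left side is at most $\mathcal B$ in a global minimum. So the profiles that repeat a cell with maximal $e(x)$ exhaust the equilibrium.

## V. Phase transitions with growing disorder

It remains to maximize $e_l/l$ over $l$ and $e(x)$ over $x$.

### The transitions $[L]\to[L+1]$, $L\ge2$

For $u>0.34$ and $\kappa l$ in the bounded range found above, put

$$
\chi_l=\frac{l+1}{e_{l+1}}-\frac l{e_l}=\int_l^{l+1}\psi'(\kappa s)\,ds+O(\epsilon).
$$

By Eq. (8), the error term has difference $O(\epsilon\kappa)$ in $l$ and derivative $O(\epsilon)$ in $\ln\kappa$. Since $\psi''\ge c$ on this range,

$$
\chi_{l+1}-\chi_l\ge c\kappa,\qquad \kappa\,\partial_\kappa\chi_l\ge c .\tag{19}
$$

The first inequality shows that the optimal spacing is unique, or else is shared by two consecutive integers.

The integral in $\chi_L$ increases with $\kappa$ and vanishes exactly at the root $\kappa_L$ of Eq. (3). This root lies between $y_*/(L+1)$ and $y_*/L$, where $y_*\approx2.368$ is the minimum of $\psi$. The second inequality in Eq. (19) shows that $\chi_L$ has exactly one zero, at $\kappa_L(1+O(\epsilon))$. By the first inequality, these zeros decrease strictly with $L$.

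For $L=2$, Eq. (3) reduces to $5u^3+10u^2-2u-1=0$, with root $u\approx0.3853$. The phase just above $u=0.34$ is therefore $[2]$, and all later phases follow in order.

At each zero the potentials of two phases cross with different slopes. The fraction of magnetized layers jumps from $1/L$ to $1/(L+1)$. These are first-order transitions, which proves (iii).

### The passage from $[1]$ to $[2]$

Consider a profile of period two, and put $\Sigma=w_1+w_2$ and $P=w_1w_2$. We need the potential through fourth order in $w$, which is eighth order in the magnetizations. Let

$$
p_n=\mu_n^2=w_n-\tfrac23w_n^2+\tfrac{17}{45}w_n^3+\cdots,
$$

$$
\lambda_n=1-4p_n+3p_n^2,\qquad \zeta_n=p_n^2+6p_n\langle m_n^2\rangle,\qquad u_4=\langle\theta^4\rangle .
$$

Equation (1) gives

$$
\langle m_{n+1}^2\rangle=u\big[p_n+\lambda_n\langle m_n^2\rangle+3p_n\langle m_n^4\rangle\big]+O(\Sigma^4),
$$

$$
\langle m_{n+1}^4\rangle=u_4\big[\langle m_n^4\rangle+\zeta_n\big]+O(\Sigma^3).
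$$

Solving these equations with period two and substituting in Eq. (2), we find for $G=2(\varphi_1+\varphi_2)$

$$
\begin{aligned}
G={}&\sum_{n=1,2}\Big(-\epsilon w_n+\frac{w_n^2}6-\frac{2w_n^3}{45}+\frac{17w_n^4}{1260}\Big)
+\frac{2up_1p_2+u^2(\lambda_2p_1^2+\lambda_1p_2^2)}{1-u^2\lambda_1\lambda_2}\\
&+\frac{2u_4\zeta_1\zeta_2+u_4^2(\zeta_1^2+\zeta_2^2)}{2(1-u_4^2)}+O(\Sigma^5).
\end{aligned}\tag{20}
$$

This has the form

$$
G=-\epsilon\Sigma+A\Sigma^2-\delta P+B\Sigma P+KP^2+\cdots,
$$

where the dots stand for multiples of $\Sigma^3$, $\Sigma^4$ and $\Sigma^2P$, and for terms of higher order. At $u=1/5$ the three parts of Eq. (20) contribute as follows.

- Apart from $-\epsilon\Sigma$, the first part gives $\frac16\Sigma^2-\frac13P+\frac2{15}\Sigma P+\frac{17}{630}P^2$.
- The second part is
$$
\Big(\tfrac1{24}\Sigma^2+\tfrac13P-\tfrac5{18}\Sigma P-\tfrac1{540}P^2+\cdots\Big)\Big(1-\tfrac16\Sigma+\tfrac7{36}P+\cdots\Big),
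$$
which gives $\frac1{24}\Sigma^2+\frac13P-\frac13\Sigma P+\frac{17}{270}P^2$.
- In the third part, $\zeta_n=\frac54w_n\Sigma$ to leading order. It therefore contributes only to $\Sigma^4$ and $\Sigma^2P$.

Consequently, whatever the value of $u_4$,

$$
A=\frac5{24},\qquad B=-\frac15,\qquad K=\frac{17}{189},\qquad K-\frac{B^2}{4A}=\frac{991}{23625}>0 .\tag{21}
$$

Put $\Sigma=\epsilon s$ and $z=1-x^2$, so that $P=\Sigma^2z/4$. The phases $[2]$, I and $[1]$ correspond to $z=0$, $0<z<1$ and $z=1$. We have to minimize

$$
\mathcal G(z)=\min_sG/\epsilon^2=-e(x)/2 .
$$

By Eq. (5), $\mathcal G$ is smooth in $z$ up to both endpoints. At the minimizing $s$,

$$
\mathcal G'(z)=\frac{s^2}4\big[-\delta+\epsilon Bs+O(\epsilon^2)\big].\tag{22}
$$

Outside a strip $|u-1/5|\le C\epsilon$, this has the sign of $u-1/5$. The phase is then $[1]$ below the strip and $[2]$ above it.

Inside the strip $s=12/5+O(\epsilon)$, so

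$$
\mathcal G'(z)=2\Big(u-\frac15-\frac{216}{625}\epsilon\Big)+O(\epsilon^2),\qquad \partial_u\mathcal G'=2+O(\epsilon).\tag{23}
$$

Suppose $\mathcal G'$ vanishes at some $z$. Then the bracket in Eq. (22) is $O(\epsilon^2)$ for all $z$. The second derivatives of $G/\epsilon^2$ in the variables $ss$, $sz$ and $zz$ are then $2A$, $\epsilon Bs^2/4$ and $\epsilon^2Ks^4/8$, each with relative error $O(\epsilon)$. Eliminating $s$ gives

$$
\mathcal G''(z)=\frac{\epsilon^2s^4}8\Big(K-\frac{B^2}{4A}\Big)+O(\epsilon^3)>0\qquad(0\le z\le1).\tag{24}
$$

The minimizing $z$ is therefore always unique. By Eq. (23), it falls continuously from 1 to 0 as $u$ grows. It leaves 1 when $\mathcal G'(1)=0$ and reaches 0 when $\mathcal G'(0)=0$. The distance between these two points is $\mathcal G''/2+O(\epsilon^3)$, which is Eq. (4). This proves (iv) and completes the proof of (i) and (ii).

## VI. Conclusions

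Near the transition point the equilibrium magnetic structure of the model is now determined for every symmetric distribution of interlayer exchange. Because $\epsilon_0$ does not depend on the distribution, the whole infinite series of transitions takes place at one fixed temperature.

Setting $R_i=0$ in the proof also settles the quartic problem of Ref. [1]; the bounds (6) then follow directly from the derivatives of $E^0$. The supposition of equidistant layers is true for every $u\ne1/5$, and at $u=1/5$ all values of $x$ are degenerate. The transition points are exactly the roots of Eq. (3). The formula of Ref. [1], which amounts to $\kappa_L\approx y_*/(L+\frac12)$, is an approximation to them.

Higher-order terms do not insert long-period phases at any of these transitions. They do change the first one. Of the two alternatives considered in Ref. [1], the intermediate phase is the one realized. Its width is of order $\epsilon^2$ rather than $\epsilon$, because the sixth-order terms at leading order only shift the degenerate point.

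The theorem also gives the transitions on cooling suggested in Ref. [1]. For $\tilde J=\pm J_1$ with $J_1\gg J$, we have $\kappa\simeq4e^{-2J_1/T}$, while $\kappa L$ stays close to $y_*$. The number of first-order transitions met within $0<\epsilon<\epsilon_0$ therefore grows without bound with $J_1/J$.

We have not evaluated $\epsilon_0$. Lower temperatures, a nonzero mean exchange and an external field are not covered by the proof.
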